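\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark:}}{\par\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ov}{\operatorname{ov}}

\begin{document}

\title{\bf Qubits Do Not Suffice for Entanglement\\ Resistant to Particle Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pure state of $N$ particles is $m$-resistant if it stays entangled when any $m$ particles are lost and becomes fully separable when any $m+1$ are lost. Such states were recently shown to exist for all $N$ and $m$, and it was left open whether qubits suffice. We prove that they do not: for $m\ge1$ and $N\ge 2m+4$ there is no $m$-resistant pure state of $N$ qubits. In this range we characterize the $m$-resistant pure states in every local dimension. It follows that the least local dimension is bounded exactly when $N/m$ is bounded. We find its exact value for $m=1$, and for $m=2$ with $N\ge60$. In the other direction, we show that qubits do suffice when $m\ge0.63N$ and $N$ is large. Earlier qubit constructions required $m\ge N-5$.
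\end{abstract}

\section{Introduction}

\subsection{Entanglement under particle loss}

The GHZ state loses all its entanglement with the loss of one particle. The W state keeps some as long as two particles remain. Aravind compared the first behavior to the Borromean rings \cite{Aravind}, and the analogy was developed into a classification of entanglement by the groups of particles that stay entangled when the others are discarded \cite{QA18}. This paper concerns the symmetric classes, in which only the number of lost particles matters.

Each party $j\in[N]=\{1,\dots,N\}$ holds a finite-dimensional Hilbert space $\mathcal H_j$. A pure state is a nonzero vector $\psi\in\bigotimes_j\mathcal H_j$. We do not normalize vectors or operators. The \emph{marginal} of $\psi$ on $K\subseteq[N]$ is $\rho_K=\rho_K(\psi)=\tr_{K^c}\proj\psi$, where $K^c=[N]\setminus K$.

\begin{definition}[Separability]
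An operator on the parties in $K$ is \emph{separable} if it is a sum of operators $\proj u$, where each $u=\bigotimes_{j\in K}u^j$ is a product vector. It is \emph{biseparable} if it is a sum of operators $\proj w$, where each $w$ factors across some partition of $K$ into two nonempty sets. A marginal is \emph{entangled} if it is not separable, and \emph{genuinely entangled} if it is not biseparable.
\end{definition}

\begin{definition}[Resistant states \cite{QABZ,ZHSZ}]
Let $1\le m\le N-2$. A pure state of $N$ parties is \emph{$m$-resistant} if all its marginals on $N-m$ parties are entangled and all its marginals on $N-m-1$ parties are separable. It is \emph{strongly $m$-resistant} if, in addition, all its marginals on $N-m$ parties are genuinely entangled.
\end{definition}

We leave out $m=0$, for which the GHZ state works. A strongly resistant state is itself genuinely entangled, since a factorization of $\psi$ would pass to every marginal meeting both sides. Let $d(N,m)$ be the least $d$ such that $(\mathbb C^d)^{\otimes N}$ contains an $m$-resistant state. Define $d^*(N,m)$ in the same way for strongly $m$-resistant states.

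\subsection{Existing constructions}

Quinta, Andr\'e, Burchardt and \.Zyczkowski \cite{QABZ} constructed $m$-resistant qubit states for $m=N-2$ and $m=N-3$. For $N\ge2m+2$ they used orthogonal arrays, which give local dimension $O(N)$. They conjectured that $d(N,m)$ is always finite. Zhang, Han, Shi and Zhang \cite{ZHSZ} gave qubit states for $m=N-4$ (when $N\ge7$) and $m=N-5$ (when $N\ge13$), and posed the problem of determining $d(N,m)$. Han, Zhang and Zhang \cite{HZZ} showed that the graph state of the five-cycle is $1$-resistant. They also excluded cycle graph states on seven or more qubits, and all seven-qubit stabilizer states. The conjecture was settled by Quinta and Andr\'e in October 2026.

\begin{theorem}[\cite{QA26}]
For $1\le m\le N-2$ we have $d^*(N,m)\le\binom Nm+\binom{N-1}m$.
\end{theorem}

They state as open whether qubits suffice for all $N$ and $m$, and they also ask for the minimal local dimension. To our knowledge, $d(N,m)>2$ was not known for any pair $(N,m)$.

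\subsection{Armstrong codes}

The constructions for small $m$ rest on an object from database theory.

\begin{definition}[Armstrong code \cite{KSS}]
A set of words in $[q]^N$ is an \emph{Armstrong code of agreement $m$} if any two of its words agree in at most $m$ positions, and for every set of $m$ positions some two of its words agree exactly there.
\end{definition}

These are the critical arrays of \cite{ZHSZ}, where the following is proved.

\begin{theorem}[\cite{ZHSZ}]\label{thm:ZHSZ}
If $C$ is an Armstrong code of agreement $m$ and length $N\ge2m+2$, then $\sum_{c\in C}\ket c$ is $m$-resistant.
\end{theorem}

Bounds on codes do not by themselves give lower bounds on $d(N,m)$, because a resistant state has no evident reason to come from a code. The five-cycle state, for example, does not.

\subsection{Our results}

Our first theorem answers the question about qubits.

\begin{theorem}\label{thm:qubit}
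\begin{enumerate}
\item If $m\ge1$ and $N\ge2m+4$, there is no $m$-resistant pure state of $N$ qubits.
\item If $N$ is sufficiently large and $0.63N\le m\le N-2$, there is a strongly $m$-resistant pure state of $N$ qubits.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite{QABZ,HZZ}, part 1 shows that $1$-resistant $N$-qubit states exist exactly for $N=3,4,5$. In particular the bound $2m+4$ is sharp at $m=1$. The theorem does not decide the range $N/2-2<m<0.63N$.
\end{remark}

Larger particles of fixed size do not suffice either. The relevant parameter is the ratio $N/m$.

\begin{theorem}\label{thm:dim}
Let $1\le m\le N-2$.
\begin{enumerate}
\item $d(N,m)\le d^*(N,m)\le2\big\lceil\binom Nm^{2/m}\big\rceil\le2\lceil(eN/m)^2\rceil$.
\item If $m\ge2$ and $N\ge2m+4$, then $d(N,m)>N/(m+1)$.
\item If $N\ge6$, then $d(N,1)=d^*(N,1)=\min\big\{d:\binom{d+1}2\ge N\big\}$.
\item If $N\ge60$, then $d(N,2)=d^*(N,2)=\lfloor N/3\rfloor+1$.
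\end{enumerate}
\end{theorem}

\begin{remark}
Thus $d(N,m)=(N/m)^{\Theta(1)}$ as $N/m\to\infty$, and $d(N,m)=\Theta(N)$ for every fixed $m\ge2$. For general $m\geq2$ the exponent lies between $1$ and $2$, and we do not determine it. For $N\le2m+1$, part 1 gives $d^*(N,m)\le32$, whereas the bound of \cite{QA26} can be exponential in $N$. When $N\ge2m+2$, the ratio $N/m$ is bounded and $m$ is large, a bound of order $(N/m)^2$ on $d(N,m)$ also follows from Theorem~\ref{thm:ZHSZ} and the codes of Sali and Sz\'ekely \cite{SS}. The upper bounds in parts 3 and 4 use known codes \cite{KSS,CZZ}. What is new there is that no quantum state does better.
\end{remark}

All our lower bounds come from one structure theorem, which holds in arbitrary local dimensions.

\begin{definition}[Orthogonal expansion]
The \emph{overlap set} of two nonzero product vectors is $\ov(u,v)=\{j:\langle u^j|v^j\rangle\ne0\}$. An \emph{$s$-orthogonal expansion} of $\psi$ is an expression $\psi=\psi_1+\dots+\psi_r$ as a sum of nonzero product vectors with $|\ov(\psi_i,\psi_l)|<s$ for all $i\ne l$.
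\end{definition}

\begin{theorem}\label{thm:structure}
Let $s\ge1$ and $N\ge2s+2$. All marginals of a pure state $\psi$ on $N-s$ parties are separable if and only if $\psi$ has an $s$-orthogonal expansion. The expansion is unique up to the order of its terms.
\end{theorem}

The case $s=1$ is Thapliyal's theorem that a state which is separable after the loss of any one party has a Schmidt decomposition \cite{Thapliyal}; see also \cite{NMB}. The general case gives a converse to Theorem~\ref{thm:ZHSZ}, with ``different symbols'' replaced by ``orthogonal vectors''.

\begin{corollary}\label{cor:char}
Let $m\ge1$ and $N\ge2m+4$. A pure state is $m$-resistant if and only if it has an $(m+1)$-orthogonal expansion in which every set of $m$ parties is the overlap set of two terms. If also $N\ge3m+1$, then every $m$-resistant pure state is strongly $m$-resistant.
\end{corollary}

\subsection{A transition at one half}

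Theorem~\ref{thm:structure} concerns marginals on more than half of the parties. One might hope to narrow the gap in Theorem~\ref{thm:qubit} by extending it to smaller marginals of qubit states. This is not possible: the behavior changes abruptly at one half.

\begin{theorem}\label{thm:half}
Fix $0<\delta<1/2$ and let $N$ be sufficiently large.
\begin{enumerate}
\item If all marginals of a pure $N$-qubit state on $\lceil(\frac12+\delta)N\rceil$ qubits are separable, then the state is a sum of at most $1+\frac1{2\delta}$ product vectors.
\item There is a nonempty open set of pure $N$-qubit states all of whose marginals on $\lfloor(\frac12-\delta)N\rfloor$ qubits are separable.
\end{enumerate}
\end{theorem}

It was known that the marginals of a \emph{generic} state on slightly more than half of the parties are entangled \cite{Liu}. For $\delta<1/10$ the states in part 2 are atypical, since two blocks of more than about $N/5$ qubits each are entangled in a Haar random state \cite{ASY}.

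\medskip
Section~\ref{sec:structure} proves Theorem~\ref{thm:structure} and Corollary~\ref{cor:char}. Section~\ref{sec:prelim} collects the tools for the constructions. Section~\ref{sec:outline} outlines the proofs of Theorems~\ref{thm:qubit} and \ref{thm:dim}. Section~\ref{sec:full} carries them out and proves Theorem~\ref{thm:half}.

\section{Rigidity of States with Separable Marginals}\label{sec:structure}

\subsection{Unique separable decomposition and partial traces}

We play a uniqueness statement against local operations that commute. Cai, Fu and Shao \cite{CFS} use this technique with the prime factorization of a tensor and projections of single qubits. Here the unique object is a separable decomposition, and the operations are partial traces. The three lemmas of this subsection are elementary. The rank inequality is in \cite{HSTT}, and uniqueness statements of this kind are in \cite{Kirkpatrick,AS}.

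For a product vector $u$ on $K$ and $B\subseteq K$, write $u^B=\bigotimes_{j\in B}u^j$. For an operator $\sigma$ on $K$, write $\sigma_B=\tr_{K\setminus B}\sigma$. Recall that the range of $\sum_\alpha\proj{w_\alpha}$ is the span of the vectors $w_\alpha$.

\begin{lemma}\label{lem:span}
Let $\sigma=\sum_\alpha\proj{u_\alpha}$, where the $u_\alpha$ are nonzero product vectors on $K$, and let $\emptyset\ne B\subseteq K$. If $u_1,\dots,u_r$ span the range of $\sigma$, then $u_1^B,\dots,u_r^B$ span the range of $\sigma_B$. In particular $\rank\sigma_B\le\rank\sigma$.
\end{lemma}

\begin{proof}
The range of $\sigma_B$ is spanned by all the $u_\alpha^B$. Write $u_\alpha=\sum_{i=1}^rc_iu_i$ and apply $\bra{u_\alpha^{K\setminus B}}$ to both sides. This expresses a nonzero multiple of $u_\alpha^B$ as a combination of $u_1^B,\dots,u_r^B$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $|K|\ge2$ and let $u_1,\dots,u_r$ be product vectors on $K$, all nonzero. Suppose that $u_1^{K\setminus\{j\}},\dots,u_r^{K\setminus\{j\}}$ are linearly independent for every $j\in K$. Then every product vector in the span of $u_1,\dots,u_r$ is a multiple of one of them.
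\end{lemma}

\begin{proof}
Let $w=\sum_ic_iu_i$ be a nonzero product vector. By independence, the Schmidt rank of $w$ between $j$ and $K\setminus\{j\}$ is the dimension of the span of $\{u_i^j:c_i\ne0\}$. So these vectors are parallel, for every $j$. Hence the $u_i$ with $c_i\ne0$ are parallel, and by independence there is only one of them.
\end{proof}

\begin{lemma}[Unique separable decomposition]\label{lem:unique}
Let $\sigma$ be separable on $K$, with $|K|\ge2$ and $\rank\sigma=r$. Suppose that $\rank\sigma_{K\setminus\{j\}}=r$ for every $j\in K$. Then, up to scalars, the range of $\sigma$ contains exactly $r$ nonzero product vectors $u_1,\dots,u_r$. They are linearly independent, and $\sigma=\sum_ip_i\proj{u_i}$ with all $p_i>0$. For every nonempty $B\subseteq K$ with $\rank\sigma_B=r$, the vectors $u_1^B,\dots,u_r^B$ form a basis of the range of $\sigma_B$.
\end{lemma}

\begin{proof}
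Choose a basis $u_1,\dots,u_r$ of the range among the vectors of a separable decomposition of $\sigma$. The last assertion follows from Lemma~\ref{lem:span}. Applied with $B=K\setminus\{j\}$, it gives the hypothesis of Lemma~\ref{lem:product}. So every product vector in the range is a multiple of some $u_i$, and this includes every vector of the decomposition.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:structure}}

\begin{proof}
Suppose that $\psi=\sum_i\psi_i$ is an $s$-orthogonal expansion and $|S|=s$. Any two terms are orthogonal at some party of $S$. Therefore $\rho_{S^c}=\sum_i\tr_S\proj{\psi_i}$, which is separable.

Conversely, suppose that all marginals on $N-s$ parties are separable. Then so are all smaller marginals.

\medskip\noindent{\bf Step 1. The ranks are constant.}
Let $r(A)=\rank\rho_A$. Since $\psi$ is pure, $r(A)=r(A^c)$. Let $B\subseteq A$ with $s\le|B|\le|A|\le N-s$. Both $\rho_A$ and $\rho_{B^c}$ are separable, so Lemma~\ref{lem:span} gives
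\[
r(B)\le r(A)=r(A^c)\le r(B^c)=r(B).
\]
Thus $r(A)=r(B)$. Any two sets of size $s$ are joined by a chain in which consecutive sets have a union of size $s+1\le N-s$. Hence $r(A)$ has one value $r$ for all $A$ with $s\le|A|\le N-s$. In particular, Lemma~\ref{lem:unique} applies to $\rho_L$ whenever $s+1\le|L|\le N-s$.

\medskip\noindent{\bf Step 2. Each set of $s$ parties gives an expansion.}
Let $|S|=s$ and $K=S^c$. Write $\rho_K=\sum_{i=1}^rp_i\proj{u_i}$ as in Lemma~\ref{lem:unique}. The $u_i$ form a basis of the range of $\rho_K$, so there are unique vectors $a_i$ on $S$ with
\[
\psi=\sum_{i=1}^ra_i\otimes u_i .
\]
Then $\rho_K=\sum_{i,l}\langle a_l|a_i\rangle\ket{u_i}\bra{u_l}$. The operators $\ket{u_i}\bra{u_l}$ are linearly independent, so the $a_i$ are nonzero and pairwise orthogonal. Put $\mathcal T(S)=\{a_1\otimes u_1,\dots,a_r\otimes u_r\}$. This set does not depend on how the $u_i$ are ordered or scaled.

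\medskip\noindent{\bf Step 3. The expansions agree.}
Let $|S|=|S'|=s$ and $|S\cup S'|=s+1$, and put $L=(S\cup S')^c$. The marginal $\rho_L$ is a partial trace both of $\rho_{S^c}$ and of $\rho_{(S')^c}$. Since $|L|=N-s-1\ge s+1$, Lemma~\ref{lem:unique} applies to $\rho_L$ itself. Let $v_1,\dots,v_r$ be the product vectors in its range. They form a basis of the range, so there is a unique expansion
\begin{equation}\label{eq:common}
\psi=\sum_{i=1}^rw_i\otimes v_i,\qquad w_i\in\bigotimes_{j\in S\cup S'}\mathcal H_j .
\end{equation}
By the last assertion of Lemma~\ref{lem:unique}, the vectors $u_1^L,\dots,u_r^L$ from Step 2 are linearly independent product vectors in this range. Up to order and scalars they are therefore $v_1,\dots,v_r$. So the expansion in Step 2 has the form (\ref{eq:common}), and $\mathcal T(S)$ is the set of terms of (\ref{eq:common}). The same holds for $S'$. Hence $\mathcal T(S)=\mathcal T(S')$, and by the chains of Step 1, the set $\mathcal T(S)=\{\psi_1,\dots,\psi_r\}$ is the same for all $S$.

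\medskip\noindent{\bf Step 4. Conclusion.}
Given a party $j$, choose $S$ with $j\notin S$. By Step 2, each $\psi_i$ factors between $j$ and the other parties. This holds for all $j$, so each $\psi_i$ is a product vector. For every $S$, the restrictions $\psi_i^S$ are multiples of the vectors $a_i$ for that $S$, and so are pairwise orthogonal. Thus no overlap set contains a set of size $s$, and the expansion is $s$-orthogonal.

For uniqueness, take any $s$-orthogonal expansion. The restrictions of its terms to $K=S^c$ are pairwise orthogonal, as $|K|\ge s$. By the first paragraph they span the range of $\rho_K$. So they are the $u_i$ up to order and scalars, and the set of terms is $\mathcal T(S)$.
\end{proof}

\subsection{The proof of Corollary~\ref{cor:char}}

Corollary~\ref{cor:char} follows from Theorem~\ref{thm:structure} with $s=m+1$ and the next lemma.

\begin{lemma}\label{lem:overlap}
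Let $m\ge1$ and $N\ge2m+2$, and let $\psi=\sum_i\psi_i$ be an $(m+1)$-orthogonal expansion. Let $|S|=m$ and $K=S^c$. Then $\rho_K$ is entangled if and only if $S$ is the overlap set of two terms. If it is, and $N\ge3m+1$, then $\rho_K$ is genuinely entangled.
\end{lemma}

\begin{proof}
We have
\[
\rho_K=\sum_{i,l}\langle\psi_l^S|\psi_i^S\rangle\,\ket{\psi_i^K}\bra{\psi_l^K}.
\]
Overlap sets have at most $m$ elements. So if $S$ is not an overlap set, all terms with $i\ne l$ vanish and $\rho_K$ is separable.

Now let $S=\ov(\psi_1,\psi_2)$. The restrictions of the $\psi_i$ to any set of at least $m+1$ parties are pairwise orthogonal. As $|K|\ge m+2$, this holds for $K$ and for each $K\setminus\{j\}$. In particular $\bra{\psi_1^K}\rho_K\ket{\psi_2^K}\ne0$. Hence every decomposition $\rho_K=\sum\proj w$ contains a vector $w=\sum_ic_i\psi_i^K$ with $c_1c_2\ne0$. By Lemma~\ref{lem:product} this $w$ is not a product vector, so $\rho_K$ is entangled.

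Suppose that $N\ge3m+1$ and that $w$ factors across a partition $K=B\cup B'$ into nonempty sets. Since $|K|\ge2m+1$, we may assume $|B|\ge m+1$. Then the $\psi_i^B$ are linearly independent, which forces $\psi_1^{B'}$ and $\psi_2^{B'}$ to be parallel. But they are orthogonal, because $B'$ is disjoint from $S$. So $\rho_K$ is not biseparable.
\end{proof}

\section{Preliminaries for the Constructions}\label{sec:prelim}

\subsection{Notation}

For a binary word $x$, let $|x|$ be its Hamming weight and $x_K$ its restriction to $K$. The indicator word of $T\subseteq[N]$ is $1_T$. The all-zero and all-one words on the set of qubits under discussion are $\mathbf0$ and $\mathbf1$. We write $\varphi(x)=\langle x|\varphi\rangle$ and $\sigma(x,y)=\bra x\sigma\ket y$. The \emph{subcube} spanned by two words is
\[
Q(x,y)=\{z: z_j\in\{x_j,y_j\}\text{ for all }j\}.
\]

\subsection{Two criteria for qubits}

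The first criterion uses the phase averaging that is standard for GHZ-diagonal states; see \cite{DC}.

\begin{lemma}\label{lem:sep}
A Hermitian operator $\sigma$ on a set $K$ of qubits is separable if every $z\in\{0,1\}^K$ satisfies
\begin{equation}\label{eq:dominant}
\sigma(z,z)\ \ge\sum_{\{x,y\}:\ x\ne y,\ z\in Q(x,y)}|\sigma(x,y)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\ne y$ differ on the set $D$, and let $|\omega|=1$. Choose unit complex numbers $(\theta_j)_{j\in D}$ uniformly subject to $\prod_j\theta_j=\bar\omega$, and put
\[
u=\bigotimes_{j\in D}(\ket{x_j}+\theta_j\ket{y_j})\otimes\bigotimes_{j\in K\setminus D}\ket{x_j}.
\]
Index $Q(x,y)$ by $\{0,1\}^D$, with $x$ indexed by all zeros and $y$ by all ones. The $(a,a')$ entry of $\mathbb E\proj u$ is $\mathbb E\prod_j\theta_j^{a_j-a_j'}$, which vanishes unless $a-a'$ is a constant vector. Hence the operator
\[
\mathbb E\proj u=\omega\ket x\bra y+\bar\omega\ket y\bra x+\sum_{z\in Q(x,y)}\proj z
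\]
is separable. For each pair $\{x,y\}$, subtract $|\sigma(x,y)|$ times this operator from $\sigma$, taking for $\omega$ the phase of $\sigma(x,y)$. By (\ref{eq:dominant}), what remains is diagonal and nonnegative.
\end{proof}

The second is a weak form of a criterion of G\"uhne and Seevinck \cite{GS}.

\begin{lemma}\label{lem:gme}
Every biseparable operator $\sigma$ on qubits satisfies $2|\sigma(\mathbf0,\mathbf1)|\le\sum_{z\ne\mathbf0,\mathbf1}\sigma(z,z)$.
\end{lemma}

\begin{proof}
Let $w$ factor between $B$ and $B'$. Then
\[
2|w(\mathbf0)w(\mathbf1)|=2|w(1_B)w(1_{B'})|\le|w(1_B)|^2+|w(1_{B'})|^2 .
\]
Sum over the vectors $w$ in a biseparable decomposition of $\sigma$.
\end{proof}

\subsection{Known Armstrong codes}

\begin{theorem}\label{thm:codes}
Over an alphabet of size $q\ge2$, there is an Armstrong code of agreement $1$ and length $\binom{q+1}2$ \cite{KSS}. If $q\ge5$ and $q\notin\{14,16,20\}$, there is one of agreement $2$ and length $3q-1$ \cite{CZZ}.
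\end{theorem}

Deleting a position from an Armstrong code of agreement $m$ and length at least $m+2$ gives another such code. So all shorter lengths above $m$ occur as well.

\section{Proof Outline for Theorems~\ref{thm:qubit} and \ref{thm:dim}}\label{sec:outline}

For the lower bounds, Corollary~\ref{cor:char} turns a resistant state into $r$ product vectors with two competing properties. There must be many of them, since each set of $m$ parties needs its own pair. Yet any two are orthogonal at all but $m$ parties, while at one party at most $d$ vectors can be pairwise orthogonal. Tur\'an's theorem makes this conflict quantitative (Lemma~\ref{lem:count}).

Both constructions use unbalanced superpositions $\ket{\mathbf0}+\varepsilon\ket{1_T}$ with $|T|=N-m$. On $T$ they create a coherence of order $\varepsilon$, while the diagonal entries that could hide it have order $\varepsilon^2$. Lemma~\ref{lem:gme} then gives genuine entanglement. The difficulty is to keep the smaller marginals separable when all sets $T$ are present at once.

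In larger dimension we attach a label to each $T$, which removes the interference between different sets (Lemma~\ref{lem:flags}). A qubit has no room for a label. There we let the sets interfere, and add a sparse random vector whose marginals on $N-m-1$ qubits satisfy (\ref{eq:dominant}) strictly (Lemma~\ref{lem:noise}). This vector absorbs the interference. It is supported on words of weight at least $N-m$, so it creates no coherence with $\ket{\mathbf0}$ in those marginals (Lemma~\ref{lem:qubits}).

\section{Full Proof}\label{sec:full}

\subsection{The lower bounds}

We adapt the double counting used for Armstrong codes in \cite{KSS}.

\begin{lemma}\label{lem:count}
If a state in $(\mathbb C^d)^{\otimes N}$ has an $(m+1)$-orthogonal expansion with $r$ terms, then
\begin{equation}\label{eq:count}
N(r-d)\le md(r-1).
\end{equation}
\end{lemma}

\begin{proof}
Fix a party $j$, and join two terms if their $j$-th factors are orthogonal. This graph has no clique on $d+1$ vertices. By Tur\'an's theorem it has at most $(1-1/d)r^2/2$ edges. So $j$ lies in the overlap sets of at least
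\[
\binom r2-\Big(1-\frac1d\Big)\frac{r^2}2=\frac{r(r-d)}{2d}
\]
pairs. Summing over $j$ gives $Nr(r-d)/(2d)\le m\binom r2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $m\ge1$ and $N\ge2m+4$, and suppose that $(\mathbb C^d)^{\otimes N}$ contains an $m$-resistant state. If $m=1$, then $N\le\binom{d+1}2$. If $m\ge2$, then $N<(m+1)d$.
\end{lemma}

\begin{proof}
Let $r$ be the number of terms in the expansion from Corollary~\ref{cor:char}. Different sets of $m$ parties are the overlap sets of different pairs, so $\binom r2\ge\binom Nm$.

Let $m=1$. If $r\le d+1$, then $N\le\binom r2\le\binom{d+1}2$. If $r\ge d+2$, then (\ref{eq:count}) gives
\[
N\le\frac{d(r-1)}{r-d}=d+\frac{d(d-1)}{r-d}\le\binom{d+1}2 .
\]

Let $m\ge2$. Then $\binom Nm\ge\binom N2$, so $r\ge N$. By (\ref{eq:count}),
\[
Nr\le d\big(N+m(r-1)\big)<d(m+1)r .\qedhere
\]
\end{proof}

\subsection{A construction for all $N$ and $m$}

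Quinta and Andr\'e \cite{QA26} attach to each set of $N-m$ parties a label that every party holds in full. It is enough that any $m$ parties can identify the label together, so we spread it over the parties with a code.

\begin{lemma}\label{lem:flags}
Let $1\le m\le N-2$, $M=\binom Nm$ and $q=\lceil M^{2/m}\rceil$. Then $d^*(N,m)\le2q$.
\end{lemma}

\begin{proof}
At most $Mq^{N-m}$ words of $[q]^N$ agree with a given word in $m$ or more positions. Since $M^2\le q^m$, we can greedily choose $M$ words, any two of which agree in fewer than $m$ positions. Index them as $c_T$, where $T$ runs over the subsets of $[N]$ of size $N-m$. With $\varepsilon=1/M$, put
\[
g_T=\ket{\mathbf0}+\varepsilon\ket{1_T},\qquad
\psi=\sum_T\ket{c_T}\otimes g_T\ \in\ (\mathbb C^q\otimes\mathbb C^2)^{\otimes N}.
\]
If $|K|\le N-m$, any two of the words $c_T$ differ somewhere in $K^c$. Therefore
\[
\rho_K(\psi)=\sum_T\proj{(c_T)_K}\otimes\rho_K(g_T).
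\]
The operator $\rho_K(g_T)$ is diagonal unless $T\subseteq K$. So for $|K|=N-m-1$ the marginal $\rho_K(\psi)$ is diagonal, and hence separable.

For $|K|=N-m$, let every party in $K$ trace out its factor $\mathbb C^q$. This preserves biseparability and leaves $\sigma=\sum_T\rho_K(g_T)$. Only $T=K$ contributes off the diagonal, so $\sigma(\mathbf0,\mathbf1)=\varepsilon$. Also $\sum_{z\ne\mathbf0,\mathbf1}\sigma(z,z)\le M\varepsilon^2=\varepsilon$. By Lemma~\ref{lem:gme}, $\sigma$ is not biseparable, and so neither is $\rho_K(\psi)$.
\end{proof}

\subsection{A construction for qubits}

In this subsection $k=N-m-1$. We assume that $N\ge8$, $k\ge1$ and
\begin{equation}\label{eq:cond}
W^2\ge N^6\,3^k\,2^{N-k},\qquad\text{where } W=\sum_{i>k}\binom{N-k}i .
\end{equation}
In particular $W>0$, so $N-k>k$.

\begin{lemma}\label{lem:noise}
There is a set $C\subseteq\{0,1\}^N$ of words of weight greater than $k$ such that every marginal of $\chi=\sum_{x\in C}\ket x$ on $k$ qubits satisfies all the inequalities (\ref{eq:dominant}) strictly.
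\end{lemma}

\begin{proof}
Put each word of weight greater than $k$ into $C$ independently with probability
\[
p=(3^k2^{N-k})^{-1/2}.
\]
Note that $p\le6^{-k/2}\le2^{-k}$. For $|K|=k$, a \emph{$K$-fiber} is the set of the $2^k$ words with a given restriction to $K^c$. For $z\in\{0,1\}^K$, let $a(K,z)$ and $b(K,z)$ be the left and right sides of (\ref{eq:dominant}) for $\sigma=\rho_K(\chi)$. Then $a(K,z)$ counts the words $x\in C$ with $x_K=z$. Likewise $b(K,z)$ counts the unordered pairs of distinct words $x,y\in C$ that lie in one $K$-fiber and satisfy $z\in Q(x_K,y_K)$. Call a $K$-fiber \emph{bad for $z$} if it contains such a pair.

If the probabilities of some independent events sum to at most $1$, then $N$ or more of them occur with probability at most $1/N!$. We use this fact in the second and third of the following estimates.
\begin{itemize}
\item At least $W$ words with $x_K=z$ have weight greater than $k$. So $a(K,z)$ is binomial with mean at least $pW\ge N^3$. By the Chernoff bound, $a(K,z)\le N^3/2$ has probability at most $e^{-N^3/8}$.
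\item Since $p2^k\le1$, a given fiber contains $N$ or more words of $C$ with probability at most $1/N!$.
\item There are $3^k$ ordered pairs of words on $K$ whose subcube contains $z$. So a given $K$-fiber is bad for $z$ with probability at most $3^kp^2=2^{-(N-k)}$. The $2^{N-k}$ fibers are disjoint, so these events are independent. Hence $N$ or more $K$-fibers are bad for $z$ with probability at most $1/N!$.
\end{itemize}
There are $\binom Nk2^k\le3^N$ pairs $(K,z)$, and $\binom Nk2^{N-k}\le3^N$ choices of $K$ together with a $K$-fiber. For $N\ge8$ we have $3^N(e^{-N^3/8}+2/N!)<1$. So some $C$ avoids all the events above. For this $C$ and all $K$ and $z$,
\[
b(K,z)\le N\binom N2<\frac{N^3}2<a(K,z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:qubits}
There is a strongly $(N-k-1)$-resistant pure state of $N$ qubits.
\end{lemma}

\begin{proof}
Take $\chi$ from Lemma~\ref{lem:noise} and put
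\[
\varphi=\chi+\eta\sum_{|x|=k+1}\ket x,\qquad \psi=\ket{\mathbf0}+\varepsilon\varphi .
\]
Fix $\eta>0$ so small that the finitely many strict inequalities of Lemma~\ref{lem:noise} still hold for $\varphi$. By Lemma~\ref{lem:sep}, all marginals of $\varphi$ on $k$ qubits are separable. The vector $\varphi$ is supported on words of weight greater than $k$, and $\varphi(1_T)\ge\eta$ whenever $|T|=k+1$.

For $K\subseteq[N]$, let $\varphi_K$ be the vector on $K$ obtained by applying $\bra0$ to every qubit of $\varphi$ outside $K$. Then, for real $\varepsilon$,
\[
\rho_K(\psi)=\proj{\mathbf0}+\varepsilon\big(\ket{\mathbf0}\bra{\varphi_K}+\ket{\varphi_K}\bra{\mathbf0}\big)+\varepsilon^2\rho_K(\varphi).
\]
If $|K|=k$, then $\varphi_K=0$, so $\rho_K(\psi)$ is separable for every $\varepsilon$. If $|K|=k+1$, then $\varphi_K=\varphi(1_K)\ket{\mathbf1}$. In this case $\sigma=\rho_K(\psi)$ satisfies, as $\varepsilon\to0^+$,
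\[
|\sigma(\mathbf0,\mathbf1)|\ge\varepsilon\eta-O(\varepsilon^2),\qquad
\sum_{z\ne\mathbf0,\mathbf1}\sigma(z,z)=O(\varepsilon^2).
\]
By Lemma~\ref{lem:gme}, all these finitely many marginals are genuinely entangled once $\varepsilon>0$ is small enough.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:qubit} and \ref{thm:dim}}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
For $d=2$, Lemma~\ref{lem:lower} gives $N\le3$ if $m=1$, and $N<2m+2$ if $m\ge2$. Both contradict $N\ge2m+4$. This proves part 1.

In part 2 we have $1\le k=N-m-1\le0.37N$. By Lemma~\ref{lem:qubits} it suffices to check (\ref{eq:cond}). Its left side decreases with $k$ and its right side increases, so we may take $k=\lfloor0.37N\rfloor$. Let $H$ be the binary entropy function. Since $W\ge\binom{N-k}{k+1}$,
\begin{align*}
\log_2W^2&\ge\big(1.26\,H(37/63)-o(1)\big)N,\\
\log_2(N^63^k2^{N-k})&=\big(0.63+0.37\log_23+o(1)\big)N .
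\end{align*}
The first constant exceeds $1.23$ and the second is below $1.22$. So (\ref{eq:cond}) holds for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part 1 is Lemma~\ref{lem:flags} together with $\binom Nm\le(eN/m)^m$. Part 2 and the lower bounds in parts 3 and 4 follow from Lemma~\ref{lem:lower}.

For the upper bounds in parts 3 and 4, let $q$ be the claimed value. In part 4 we have $q\ge21$ and $N\le3q-1$. In both parts, Theorem~\ref{thm:codes} and deletion of positions give an Armstrong code $C\subseteq[q]^N$ of agreement $m$. The sum $\sum_{c\in C}\ket c$ is an $(m+1)$-orthogonal expansion in which every set of $m$ parties is an overlap set. Its marginals on $N-m-1$ parties are diagonal. Since $N\ge3m+1$, Lemma~\ref{lem:overlap} shows that the state is strongly $m$-resistant.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:half}}

\begin{proof}[Proof of part 1]
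Let $s=N-\lceil(\frac12+\delta)N\rceil$. For large $N$ we have $s\ge1$ and $N\ge2s+2$. By Theorem~\ref{thm:structure} the state has an $s$-orthogonal expansion, say with $r$ terms. Lemma~\ref{lem:count} with $d=2$ and $m=s-1$ gives $r-2\le(1-2\delta)(r-1)$. That is, $r\le1+\frac1{2\delta}$.
\end{proof}

\begin{proof}[Proof of part 2]
Put $k=\lfloor(\frac12-\delta)N\rfloor$, $h=\lfloor N/2\rfloor$, $b=\lceil2/\delta\rceil$ and $J=4^b$. Throughout, $K$ is a set of $k$ qubits, and $F_K\subseteq\mathbb F_2^N$ is the space of vectors supported in $K$. We superpose random Pauli translates of one stabilizer state.

\medskip\noindent{\bf Step 1. The stabilizer state.}
Let $C$ be a uniformly random $h$-dimensional subspace of $\mathbb F_2^N$. Any $b$ fixed linearly independent vectors lie in $C$ with probability at most $2^{-bh}$, and the same bound holds for $C^\perp$. So the probability that $C\cap F_K$ or $C^\perp\cap F_K$ has dimension at least $b$ for some $K$ is at most
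\[
2\cdot2^N\cdot2^{bk}\cdot2^{-bh}\le2^{1+b/2-N}.
\]
Fix $C$ for which this does not happen. Put $G=C\times C^\perp$ and $E_K=F_K\times F_K$. Then $\dim G=N$, and $|G\cap E_K|\le J$ for all $K$.

For $g=(x,z)\in\mathbb F_2^N\times\mathbb F_2^N$, let $P_g=\bigotimes_jX^{x_j}Z^{z_j}$, where $X$ and $Z$ are the Pauli matrices. We have $P_gP_{g'}=(-1)^{[g,g']}P_{g'}P_g$, where $[\cdot,\cdot]$ is the standard symplectic form. The state $\gamma=|C|^{-1/2}\sum_{c\in C}\ket c$ satisfies $\bra\gamma P_g\ket\gamma=1$ for $g\in G$, and $\bra\gamma P_g\ket\gamma=0$ otherwise.

\medskip\noindent{\bf Step 2. The translates.}
Let $n=N^2$, and choose $g_1,\dots,g_n\in\mathbb F_2^{2N}$ uniformly and independently. The following two properties hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] For every $g\ne0$ we have $\big|\sum_i(-1)^{[g,g_i]}\big|\le N^{7/4}$.
\item[(b)] For every $K$, at most $b^2$ ordered pairs $i\ne l$ satisfy $g_i+g_l\in G+E_K$.
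\end{itemize}
By Hoeffding's inequality, (a) fails with probability at most $2\cdot4^Ne^{-N^{3/2}/2}$. For (b), note that the subspace $G+E_K$ has density at most $2^{2k-N}\le2^{-2\delta N}$. Call $l$ a \emph{repeat} if $g_l$ lies in the same coset of this subspace as some earlier $g_i$. Given $g_1,\dots,g_{l-1}$, this has probability at most $n2^{-2\delta N}$. So the probability that some $K$ has $b$ or more repeats is at most
\[
2^N(n^22^{-2\delta N})^b\le N^{4b}2^{-3N}.
\]
With fewer than $b$ repeats, each coset contains at most $b$ of the $g_i$, and there are at most $b(b-1)$ ordered pairs in a common coset. Fix $g_1,\dots,g_n$ with (a) and (b).

\medskip\noindent{\bf Step 3. The marginals.}
Let $\chi=\sum_iP_{g_i}\gamma$. Then
\[
\bra\chi P_g\ket\chi=\sum_{i,l}\bra\gamma P_{g_i}^\dagger P_gP_{g_l}\ket\gamma .
\]
The terms with $i=l$ sum to $\sum_i(-1)^{[g,g_i]}$ if $g\in G$, and vanish otherwise. A term with $i\ne l$ has modulus $1$ if $g+g_i+g_l\in G$, and vanishes otherwise. For fixed $i\ne l$, this condition holds for at most $J$ elements $g\in E_K$, and for none unless $g_i+g_l\in G+E_K$. Hence for all $K$ and large $N$,
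\begin{equation}\label{eq:l1}
\sum_{g\in E_K\setminus\{0\}}|\bra\chi P_g\ket\chi|\ \le\ JN^{7/4}+Jb^2\ <\ N^2-b^2\ \le\ \langle\chi|\chi\rangle .
\end{equation}
The strict inequality between the two ends of (\ref{eq:l1}) persists, for all $K$, on an open neighborhood of $\chi$. Let $\psi$ lie in this neighborhood. Up to phases, the $P_g$ with $g\in E_K$ are the Hermitian tensor products $P$ of Pauli matrices on $K$, and
\[
\rho_K(\psi)=2^{-k}\sum_P\bra\psi P\ket\psi\,P .
\]
By that strict inequality, this is a nonnegative combination of $I$ and the operators $I\pm P$. Each of these is diagonal and nonnegative in some product basis. So $\rho_K(\psi)$ is separable.
\end{proof}

\end{document}
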